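# Closing a Quantum Point Contact at Finite Speed: Exact Charge Transfer in the Boundary Sine-Gordon Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current through a point contact between Laughlin edges is known exactly when the barrier is static. I compute the total charge transmitted when the barrier grows like $e^{\eta t}$, for any rate $\eta$, temperature $T$, voltage $V$ and $0<g<1/2$. The answer is the adiabatic one, smeared in voltage by a Fermi function of temperature $\eta/\pi$. It reduces to a single elementary integral.

In the first part, I prove a *symmetry of the real time Coulomb gas* which exchanges its positive and negative charges. In the second part, I turn this symmetry into a *difference equation in the voltage*, and solve it. The last step uses the flow to the Dirichlet fixed point, at the usual level of rigor of the renormalization group. Two solvable limits provide independent checks.

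# Introduction

Saleur's lectures [1] culminate in the exact current through a quantum Hall point contact, for $g=\nu=1/t$ with $t$ an integer. A kinetic equation gives this current because the quasiparticles of the Bethe ansatz scatter one by one off a static barrier. If the gate moves, they can be created, and that argument is lost.

The static problem has progressed a great deal. A formula for all $g$ was proposed in [2]. A version of it was derived from real time perturbation theory in [3], and expressed through a Schrödinger equation in [4].

Much less is known about moving barriers. The point $g=1/2$ can be refermionized [5], and sudden quenches have been treated by form factors [6]. Finite time ramps have been studied in linear response [7, 8], and [7] describes work statistics beyond that regime as largely open. Closest in spirit is the discovery that Kondo models remain integrable when their couplings follow the renormalization group in real time [9, 10]. Those papers construct wave functions on a ring. I know of no earlier closed formula for transport through an interacting contact driven across its whole crossover.

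I keep the conventions of [1], with $e=\hbar=1$ and $g=\beta^2/8\pi<1/2$:

$$H=\frac12\int_{-\infty}^0dx\,[\Pi^2+(\partial_x\Phi)^2]+\lambda(t)\cos\Big(\frac\beta2\Phi(0)+gVt\Big),\qquad \lambda(t)=\lambda e^{\eta t}.\tag{1}$$

The edges are thermal in the far past. Choose a time $t_0$ at which the barrier $\lambda_0=\lambda(t_0)$ is still negligible. The transmitted charge and the dimensionless barrier are

$$Q=\int_{t_0}^\infty I(t)\,dt,\qquad \xi=\frac{\pi\lambda\,(2\pi T)^{g-1}}{\Gamma(1+g)},\tag{2}$$

and $\xi_0$ is the value of $\xi$ at $t_0$. Terms that vanish with $\lambda_0$ are dropped throughout.

Let $Q_{ad}$ be the charge obtained by inserting $\lambda(t)$ into the static current. The result will be

$$Q(V)=\int d\omega\,K(\omega-gV)\,Q_{ad}(\omega/g),\qquad K(\omega)=\frac{\pi}{4\eta\cosh^2(\pi\omega/2\eta)}.\tag{3}$$

Explicitly, with $\gamma$ Euler's constant,

$$\boxed{\;Q=\frac{gV}{2\pi\eta}\Big\{-\ln\xi_0-(1-g)\gamma+\pi gT\int_0^\infty du\,(\coth\pi gTu-\coth\pi Tu)\Big(1-\frac{\eta\sin gVu}{gV\sinh\eta u}\Big)\Big\}.\;}\tag{4}$$

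The static theory accounts only for the limit $\eta\to0$ of this formula.

Sections 1 to 4.1 contain proofs, apart from the static solution, which I quote. Section 4.2 adds the infrared description of the contact used in [1]. I do not prove that description, so (4) is a field theoretic result rather than a mathematical theorem.

# Part I. The real time Coulomb gas

## 1. Some properties of the perturbative expansion

### 1.1 Excursions

Write the boundary term as $H_I=\lambda_+(t)O_++\lambda_-(t)O_-$, with $O_\pm=\;:\!e^{\pm i\beta\Phi(0)/2}\!:$. The physical case is $\lambda_\pm=\frac12\lambda(t)e^{\pm igVt}$, but I allow independent complex couplings. For a neutral product, the free thermal correlator is

$$\langle O_{\sigma_1}(t_1)O_{\sigma_2}(t_2)\cdots\rangle=\prod_{i<j}[iS(t_i-t_j-i0)]^{2g\sigma_i\sigma_j},\qquad S(t)=\frac{\sinh\pi Tt}{\pi T}.\tag{5}$$

Everything follows from one expectation value in the interacting theory, $J(t)=-\lambda_-(t)\langle O_-(t)\rangle$. For physical couplings [3],

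$$I=\frac{gV}{2\pi}+2g\,\mathrm{Im}\,J,\qquad \langle H_I\rangle=-2\,\mathrm{Re}\,J.\tag{6}$$

Expand $\langle O_-(t)\rangle$ in nested commutators with $iH_I$. A neutral term has $2n$ charges $\sigma_j$ at times $t_1<\dots<t_{2n}=t$, with $\sigma_{2n}=-1$. Define

$$h_j=\sigma_1+\dots+\sigma_j,\qquad q=e^{i\pi g},\qquad [h]=2\sin\pi gh.$$

The operator at $t_j$ is earlier than all the others in its commutator, and their total charge is $-h_j$. By (5), it contributes $i(q^{\sigma_jh_j}-q^{-\sigma_jh_j})=-\sigma_j[h_j]$.

This factor vanishes at $h_j=0$, and $h_{2n-1}=1$. Hence only *excursions*, with all $h_j\ge1$ for $j<2n$, contribute. Summing over them, set

$$d\mu_n=(-1)^{n-1}\prod_{j<2n}[h_j]\ \prod_{i<j}S(t_j-t_i)^{2g\sigma_i\sigma_j}\,dt_1\cdots dt_{2n}.\tag{7}$$

Call $z_1,\dots,z_n$ the times of the positive charges and $w_1,\dots,w_n$ those of the negative ones. Then

$$J(t)=\sum_{n\ge1}\int d\mu_n\,\delta(t-t_{2n})\prod_i\lambda_+(z_i)\lambda_-(w_i).\tag{8}$$

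This is the standard expansion; see [3]. The area under an excursion is $U=\sum_i(w_i-z_i)>0$.

### 1.2 Convergence

Set $2\pi T=1$ for the moment, and let $\tau_j=t_{j+1}-t_j$. I claim that on every excursion

$$\prod_{i<j}S(t_j-t_i)^{2g\sigma_i\sigma_j}\le\prod_{j<2n}S(\tau_j)^{-2g}.\tag{9}$$

Write $\ln S(t)=t/2-C(t)$, with $C(t)=-\ln(1-e^{-t})$. The linear part contributes $-\frac12\sum h_j^2\tau_j\le-\frac12\sum\tau_j$.

For the rest, use $C(t)=\int_0^\infty dr\,C''(r)(r-t)_+$, where $C''>0$. The factor $(r-t)_+$ measures the windows of length $r$ containing two points a distance $t$ apart. In a window holding $N\ge1$ charges of total charge $M$,

$$-\sum_{i<j}\sigma_i\sigma_j=\frac{N-M^2}{2}\le N-1.$$

The right side counts the consecutive pairs in the window. Hence $-\sum_{i<j}\sigma_i\sigma_jC(t_j-t_i)\le\sum_jC(\tau_j)$, which proves (9).

For $g<1/2$, the function $S^{-2g}$ is integrable and decays exponentially. There are fewer than $4^n$ sign sequences. So (8) converges absolutely, uniformly in time, whenever the product of couplings is bounded by $s^n$ with $s$ small.

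An exponential ramp does better. With the weight $\prod_i e^{2\eta w_i}$, the gap following the $m$th negative charge carries $e^{-2\eta m\tau}$. Its integral is at most $\Gamma(1-2g)(2\eta m)^{2g-1}$. The $n$th term is therefore bounded by $\mathrm{const}^n/(n-1)!^{\,1-2g}$, and the series converges for every barrier.

### 1.3 The static barrier

Take $\lambda_+=e^{at}$ and $\lambda_-=se^{-at}$, so that physically $s=\lambda^2/4$ and $a=igV$. Let $d\mu_n'$ be (7) with $t_{2n}$ held fixed, and put $p=a/2\pi T$. The result of [3, 4] reads

$$J_{st}=\sum_ns^n\int d\mu_n'\,e^{-aU}=Ts\,\partial_s\ln Z.\tag{10}$$

Here $Z=\lim_{r\to\infty}\varphi_\xi(r)/\varphi_0(r)$, where

$$\varphi_\xi''=\Big(\frac{p^2}4+e^r+g^2\xi^2e^{gr}\Big)\varphi_\xi,\qquad\varphi_\xi\sim e^{pr/2}\quad(r\to-\infty).\tag{11}$$

For large $\xi$, the solution is $\Gamma(1+p/g)\,\xi^{-p/g}I_{p/g}(2\xi e^{gr/2})$ until the WKB region is reached. Also $\varphi_0=\Gamma(1+p)I_p(2e^{r/2})$. Matching to the WKB form gives

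$$\ln Z=\mathrm{const}\cdot\xi^{1/(1-g)}+\frac12\ln g-\frac pg\ln\xi+\ln\frac{\Gamma(1+p/g)}{\Gamma(1+p)}+o(1),\tag{12}$$

with a constant that does not depend on $p$.

## 2. Exchanging positive and negative charges

The positive charges of an excursion come, on the whole, before the negative ones. Nevertheless, once the other species is integrated out, the two have the same distribution. Precisely, let $\mathrm{Re}\,a\ge0$, and let $f$ be any symmetric function for which both integrals below converge absolutely at $a=0$. Then

$$\int d\mu_n\,e^{-aU}f(z_1,\dots,z_n)=\int d\mu_n\,e^{-aU}f(w_1,\dots,w_n).\tag{13}$$

Time reversal shows only that one distribution is the mirror image of the other. For $n\ge3$, (13) says more.

The analogies that suggested (13) are the reflection symmetry of Liouville theory and the Matsumoto-Yor identities for Brownian motion [11]. Neither is needed in the proof.

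### 2.1 Dipoles and chords

Consider the dipoles $D_i=O_-(x_i+u_i)O_+(x_i)$, with $u_i>0$. Write $x_{ij}=x_i-x_j$. By (5), their correlator is $q^{-n}B(u;x)$, where

$$B(u;x)=\prod_iS(u_i)^{-2g}\prod_{i<j}\left[\frac{S(x_{ij})\,S(x_{ij}+u_i-u_j)}{S(x_{ij}+u_i)\,S(x_{ij}-u_j)}\right]^{2g}.\tag{14}$$

The order of the operators is encoded in small imaginary parts of the $x_i$. Each bracket is continued from its value 1 at $u=0$.

Since $S$ is odd, the dipoles $O_-(x_i)O_+(x_i-u_i)$ have correlator $q^{-n}B(u;-x)$. In the first family $x_i$ marks the positive charge. In the second it marks the negative one.

Draw each dipole as a chord. Disjoint or nested chords give no phase in (14). Two crossing chords, $z_i<z_j<w_i<w_j$, give $q^{-2}$ when $D_i$ stands to the left of $D_j$, and $q^2$ otherwise.

Now let $x_1<\dots<x_n$, in either family, and form

$$\langle[D_1,[D_2,\dots,[D_{n-1},D_n]]]\rangle.$$

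Let $c_i$ be the number of later chords crossing chord $i$. For crossing chords, "later" means the same thing whichever end is marked. The $i$th commutator gives $q^{-2c_i}-q^{2c_i}=-i[2c_i]$.

The nested commutator is thus $q^{-n}(-i)^{n-1}$ times the Coulomb factor in (7) times $\prod'[2c_i]$. The prime omits one chord with $c_i=0$. It does not matter which, since the product vanishes if there are two such chords. So this weight is the same for both families.

Next, fix the positions of all charges and sum over their pairings into chords. Go through the negative charges in order of time. One that leaves height $h$ can close any of $h$ open chords, and these choices give $c=0,\dots,h-1$. We have

$$\sum_{c=0}^{h-1}[2c]=\frac{[h][h-1]}{[1]}.\tag{15}$$

Steps arriving at height $h$ from below are as numerous as steps leaving it downwards. The product of (15) over all negative charges but the last is therefore $[1]^{-n}\prod_{j<2n}[h_j]$. Up to a constant, this is the weight in (7).

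It follows that the density of the $z$'s is a signed sum, over operator orderings, of $\int d^nu\,e^{-a\sum u_i}B(u;x)$. The density of the $w$'s is the same sum with $B(u;-x)$. It remains to show that, for every ordering,

$$\int_{u_i>0}d^nu\;e^{-a\sum u_i}B(u;x)=\int_{u_i>0}d^nu\;e^{-a\sum u_i}B(u;-x).\tag{16}$$

### 2.2 An identity from Jack polynomials

Set $2\pi T=1$ again. Split each point $x_i$ into two points $x_i,y_i$, and define

$$A(u;x,y)=\prod_i\Big[\frac{u_i}{S(u_i)}\Big]^g\prod_{i<j}\left[\frac{S(x_{ij}+u_i-u_j)^2}{S(x_{ij}+u_i)S(x_{ij}-u_j)}\right]^g\prod_{i,j}\left[\frac{S(x_i-y_j)}{S(x_i-y_j+u_i)}\right]^g.\tag{17}$$

Expand $A=\sum_kA_k\,u_1^{k_1}\cdots u_n^{k_n}$, and let

$$\alpha_N(x,y)=\sum_{|k|=N}A_k\prod_i(1-g)_{k_i},$$

where $(\cdot)_k$ is the rising factorial. I claim that

$$\alpha_N(x,y)=\alpha_N(-y,-x).\tag{18}$$

Identities of this type express the commutativity of Baxter operators. A basic hypergeometric version is Theorem 3 of [12], where its relation to work of Kajihara and Noumi is explained. Here is a direct proof, using the Jack polynomial technique introduced for this model in [13].

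Both sides of (18) are polynomials in $g$, and rational functions of the $e^{x_j},e^{y_j}$. So I may take $g$ to be a positive integer, the points to be distinct, and $\mathrm{Re}\,y_j<0<\mathrm{Re}\,x_j$. For integer $\ell$, integrate over the unit torus:

$$L(\ell)=\oint\prod_i\frac{d\zeta_i}{2\pi i\zeta_i}\,\zeta_i^\ell\,\prod_{i\ne j}\Big(1-\frac{\zeta_i}{\zeta_j}\Big)^g\prod_{i,j}(1-\zeta_ie^{-x_j})^{-g}\Big(1-\frac{e^{y_j}}{\zeta_i}\Big)^{-g}.\tag{19}$$

The Jack polynomials $P_m$ of parameter $1/g$ have three properties that we need [14, VI.10]:

- They are orthogonal on the torus for the weight $\prod_{i\ne j}(1-\zeta_i/\zeta_j)^g$, with squared norms $N_m$.
- They satisfy $\prod_{i,j}(1-\zeta_iv_j)^{-g}=\sum_mb_mP_m(\zeta)P_m(v)$, for certain constants $b_m$.
- Adding $\ell$ to all $n$ parts of $m$ multiplies $P_m(\zeta)$ by $(\zeta_1\cdots\zeta_n)^\ell$.

For $\ell>0$, these give

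$$e^{\ell\sum x_j}L(-\ell)=\sum_mb_mb_{m+\ell}N_m\,P_m(e^{-x})P_m(e^y)=e^{-\ell\sum y_j}L(\ell).\tag{20}$$

Now evaluate both sides by residues. With $\zeta_i=e^{z_i}$, the integrand of (19) is an $\ell$-independent constant times $e^{\ell\sum z_i}\,\Omega$, where

$$\Omega(z;x,y)=\frac{\prod_{i<j}S(z_i-z_j)^{2g}}{\prod_{i,j}S(z_i-x_j)^g\,S(z_i-y_j)^g}.$$

Expand the contours of $L(-\ell)$ and shrink those of $L(\ell)$. There are no poles at infinity or at zero, respectively.

Suppose $b\ge2$ variables sit at the same pole. The numerator then vanishes to order $gb(b-1)$, whereas the residue extracts a term of degree $b(g-1)$. Such terms are zero.

Thus only $z=x+u$ and its permutations contribute to $L(-\ell)$, and only $z=y-u$ and its permutations to $L(\ell)$. Each side carries a factor $(-1)^nn!$. Since $\Omega(y-u;x,y)=\Omega(-y+u;-y,-x)$, equation (20) becomes

$$\operatorname*{Res}_{u=0}\ e^{-\ell\sum u_i}\prod_iu_i^{-g}\,\big[A(u;x,y)-A(u;-y,-x)\big]=0.\tag{21}$$

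I have removed the factor $\pm\prod_{i,j}S(x_i-y_j)^{-g}$, which is common to both terms. Finally,

$$\operatorname*{Res}_{u=0}\ u^{k-g}e^{-\ell u}=\frac{(-\ell)^{g-1}}{(g-1)!}\,(1-g)_k\,\ell^{-k}.$$

So the finite sum $\sum_N[\alpha_N(x,y)-\alpha_N(-y,-x)]\,\ell^{-N}$ vanishes for all integers $\ell>0$. This proves (18).

### 2.3 Back to real time

Return to $0<g<1/2$. Give the $x_i$ small distinct imaginary parts, and take $y_i=x_i-\epsilon$ with $\epsilon>0$. Then $A$ is analytic near the whole region $u_i\ge0$. Dirichlet's integral gives, for small $U$,

$$\int d^nu\,\delta\Big(U-\sum_i u_i\Big)\prod_iu_i^{-g}\,A=\Gamma(1-g)^n\sum_N\frac{\alpha_N\,U^{N+n(1-g)-1}}{\Gamma(N+n(1-g))}.\tag{22}$$

The left side, divided by $U^{n(1-g)-1}$, is real analytic on $U\ge0$. By (18), it is therefore invariant under $(x,y)\to(-y,-x)$ for *all* $U$.

Multiply by $S(\epsilon)^{-ng}e^{-aU}$ and integrate over $U$, with $\mathrm{Re}\,a$ large. As $\epsilon\to0$, the two integrands tend to those of (16). They are dominated by $\prod u_i^{-2g}$ times a decaying exponential.

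Then let the imaginary parts go to zero. The numerators in (14) grow at most exponentially. Each denominator involves a single $u_i$ and obeys $|S(t+i\delta)|\ge|S(t)|$. For distinct real $x_i$, the singularities are distinct and integrable, so dominated convergence applies again.

This proves (16), and hence (13), for large $\mathrm{Re}\,a$. Both sides of (13) are analytic for $\mathrm{Re}\,a>0$ and continuous up to the imaginary axis, which completes the proof.

# Intermezzo. Switching on with an arbitrary profile

## 3. An exact sum rule

Let $s(t)$ be bounded, vanish exponentially in the past, and equal a constant $s$ for $t>0$. Compare two ways of switching on the barrier:

$$\mathrm{I}:\ (\lambda_+,\lambda_-)=\big(e^{at},\ s(t)e^{-at}\big),\qquad\mathrm{II}:\ (\lambda_+,\lambda_-)=\big(s(t)e^{at},\ e^{-at}\big).\tag{23}$$

Their weights in (8) are $e^{-aU}\prod s(w_i)$ and $e^{-aU}\prod s(z_i)$. Take the profile small enough for the series to converge.

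Apply (13) to $f(x)=\theta(R-\bar x)\prod s(x_i)$, where $\bar x$ is the mean of the $x_i$ and $R$ is a late time. Since $\bar w-\bar z=U/n$, the identity can be written

$$\int d\mu_n\,e^{-aU}\,\theta(R-\bar w)\Big[\prod s(w_i)-\prod s(z_i)\Big]=\int d\mu_n\,e^{-aU}\,\theta(\bar z<R<\bar w)\prod s(z_i).$$

Let $R\to\infty$, which (9) allows. On the right, the profile becomes constant, and the position of the excursion ranges over an interval of length $U/n$. The limit is $(s^n/n)\int d\mu_n'\,Ue^{-aU}$. Summing over $n$ and using (10),

$$\int_{-\infty}^\infty dt\,\big[J^{\rm I}(t)-J^{\rm II}(t)\big]=-T\,\partial_a\ln Z.\tag{24}$$

The right side is a static quantity. It knows nothing of the shape or speed of the switching.

# Part II. Closing the contact

The protocols (23) are not hermitian. For an exponential profile, however, both become the physical ramp at complex values of the voltage.

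## 4. The complete ramp

### 4.1 A difference equation

Take $\lambda_+=e^{at}$ and $\lambda_-=se^{(2\eta-a)t}$, and define

$$F(a)=\int_{-\infty}^0J(t)\,dt=\sum_ns^n\int d\mu_n\,\theta(-t_{2n})\,e^{-aU+2\eta\sum w_i}.\tag{25}$$

The physical ramp (1) is $a=\eta+igV$. Time zero is the end of the observation, so $t\to\infty$ will be reached by sending $s\to\infty$.

Choose $s(t)=se^{2\eta t}$ for $t<0$ in (23). Over negative times, protocol I gives $F(a)$ and protocol II gives $F(a+2\eta)$. Therefore (24) reads

$$F(a+2\eta)-F(a)=T\,\partial_a\ln Z+\mathcal E(a),\qquad\mathcal E(a)=\int_0^\infty dt\,\big[J^{\rm I}-J^{\rm II}\big].\tag{26}$$

For $t>0$ the two protocols have the same barrier and the same voltage. The term $\mathcal E$ is what the contact remembers of their different pasts.

The left side of (26) determines $F'$. Indeed, by Section 1.2, $F$ is the Laplace transform in $U$ of a finite measure, for every $s$. The kernel in (3) satisfies $\int d\omega\,K(\omega)e^{i\omega U}=\eta U/\sinh\eta U$. Applying this to each $e^{-aU}$ gives

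$$F'(\eta+igV)=\frac1{2\eta}\int d\omega\,K(\omega-gV)\,\big[F(2\eta+i\omega)-F(i\omega)\big].\tag{27}$$

So we need (26) only for imaginary $a$.

### 4.2 The approach to the Dirichlet fixed point

Let $T_B\propto s^{1/(2-2g)}$ be the crossover scale. I now use the physical picture of [1, Section 3], in the following form.

(i) The contact relaxes at every $s>0$ and has no boundary transition. Thus $\mathcal E$ is finite and analytic in $s$, and (26) extends from small $s$ to all $s$.

(ii) For $T_B\gg T,\eta,|a|$, perturbation theory around the Dirichlet fixed point applies. The corrections to its leading terms are bounded by a power of $|a|$, uniformly for large $s$.

These are the inputs that I do not prove. They imply $\mathcal E\to0$, as follows.

The product $\lambda_+\lambda_-$ fixes $T_B$. The ratio $\lambda_+/\lambda_-$ fixes the value, here complex, at which $\Phi(0)$ is pinned. The operator $\lambda_-O_-$ expands on the operators of the Dirichlet theory [1, 15].

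- The identity gives a term proportional to $T_B(t)$, and terms linear in $\dot\lambda_\pm/\lambda_\pm$.
- The operator of dimension one is the force $\partial_x\Phi(0)$. An Ohmic bath exerts an instantaneous force on a pinned coordinate, so this term is also linear in $\dot\lambda_\pm/\lambda_\pm$.
- All other terms come with negative powers of $T_B$. They involve higher derivatives, local operators of dimension at least two, and the dual exponentials of dimension $1/g$, whose couplings are proportional to $\lambda_\pm^{-1/g}$.

For $t>0$, the first two contributions are identical in I and II, and cancel in $\mathcal E$. The remaining terms, when they act near $t=0$, contribute at most $O(1/T_B)$.

Earlier times affect $t>0$ only through Dirichlet correlators, which decay exponentially at $T>0$. For imaginary $a$, neither $|\lambda_\pm|$ decreases with time, so the dual couplings cannot grow to offset this decay. The epoch at which $T_B(t)$ was not yet large recedes to $-\infty$ as $s\to\infty$. Its contribution vanishes too.

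Hence $\mathcal E\to0$. With (12), and $\psi=\Gamma'/\Gamma$,

$$F(a+2\eta)-F(a)=\frac1{2\pi g}\Big[\psi\Big(1+\frac a{2\pi gT}\Big)-g\,\psi\Big(1+\frac a{2\pi T}\Big)-\ln\xi\Big]+o(1).\tag{28}$$

The kernel $K$ decays exponentially, so by (ii) this limit can be taken inside (27).

### 4.3 The transmitted charge

By (6), the charge transmitted up to time zero is

$$Q=-\frac{gVt_0}{2\pi}+2g\,\mathrm{Im}\,F(\eta+igV).$$

By (10), $Q_{ad}$ is the same expression with $F$ replaced by $(T/2\eta)\ln Z$ at $a=igV$. Equations (26) and (27), with $\mathcal E\to0$, show that $\partial_VQ$ is the convolution of $\partial_VQ_{ad}$ with $K$. Both charges are odd in $V$, which gives (3).

Inserting (28), and using $\ln\xi_0=\ln\xi+\eta t_0$,

$$\frac{\partial Q}{\partial V}=\frac g{2\pi\eta}\Big\{-\ln\xi_0+\int d\omega\,K(\omega-gV)\,\mathrm{Re}\Big[\psi\Big(1+\frac{i\omega}{2\pi gT}\Big)-g\,\psi\Big(1+\frac{i\omega}{2\pi T}\Big)\Big]\Big\}.\tag{29}$$

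The final barrier has dropped out. Now use $\psi(1+z)=-\gamma+\int_0^\infty dv\,(1-e^{-zv})/(e^v-1)$. The real part in (29) becomes

$$-(1-g)\gamma+\pi gT\int_0^\infty du\,(\coth\pi gTu-\coth\pi Tu)(1-\cos\omega u).$$

The convolution replaces $\cos\omega u$ by $\cos(gVu)\,\eta u/\sinh\eta u$. Integrating over $V$ yields (4).

As $T\to0$, the digamma functions in (29) become logarithms. Since

$$\int d\omega\,K(\omega-gV)\ln|\omega|=\ln2\eta+\mathrm{Re}\,\psi\Big(\frac12+\frac{igV}{2\eta}\Big),$$

we obtain

$$Q=\frac{gV}{2\pi\eta}\ln\frac{\Gamma(g)(2\eta)^{1-g}}{\pi\lambda_0}+\frac{1-g}\pi\,\mathrm{Im}\ln\Gamma\Big(\frac12+\frac{igV}{2\eta}\Big).\tag{30}$$

At small voltage, the adiabatic formula would close the contact when $T_B\sim V$. Equation (30) shows that it stays open until $T_B\sim\eta$. This is the Kibble-Zurek estimate, now with its exact constant and crossover function.

**Exercise** (not used elsewhere): let $\eta\to0$ and $V\to0$ in (4), and deduce that the static conductance obeys $\int_{\xi_0}^\infty G\,d\xi/\xi=-\frac g{2\pi}[\ln\xi_0+(1-g)\gamma]$.

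### 4.4 Work and boundary entropy

The work done by the gate is $W=\eta\int dt\,\langle H_I\rangle=-2\eta\,\mathrm{Re}\,F(\eta+igV)$. The same equations show that its voltage dependence is the convolution of $-T\ln|Z|$ with $K$. Using (12) and $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$,

$$W=W_0+\frac T2\int d\omega\,K(\omega-gV)\,\ln\frac{\sinh(\omega/2gT)}{\sinh(\omega/2T)}.\tag{31}$$

The term $W_0$ does not depend on $V$. It includes the energy of the final barrier, and I have not determined it.

For $\eta,V\to0$, the second term is $\frac T2\ln(1/g)=T\ln(g_N/g_D)$. This is the boundary entropy difference computed in [1], of which (31) is an extension to finite speed and voltage.

## 5. Two solvable limits

### 5.1 The free fermion point

As $g\to1/2$, a visit to height two costs $[2]\to0$. It survives only if its duration collapses, producing a pole $1/(1-2g)$. Each such visit gives $-\kappa(t)\,dt$, where $\kappa=4\pi\lambda_+\lambda_-$. These factors exponentiate, as expected from refermionization [5]:

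$$J(t)=2\int_0^\infty\frac{du}{S(u)}\,\lambda_-(t)\lambda_+(t-u)\,\exp\Big(-\int_{t-u}^t\kappa\,dt'\Big).\tag{32}$$

The divergence at $u=0$ is local, and drops out of both $I$ and $\mathcal E$.

Let $\kappa$ now denote the final value $4\pi s$. In $J^{\rm I}-J^{\rm II}$, the integrand at fixed $u$ is a total derivative in $t$. Integrating over all times gives $\frac1{2\pi}\int du\,e^{-au}(1-e^{-\kappa u})/S(u)$ for every profile, which is (24). Integrating over positive times gives

$$\mathcal E(a)=\frac1{2\pi}\int_0^\infty\frac{du}{S(u)}\,e^{-au}\Big[e^{-\kappa(1-e^{-2\eta u})/2\eta}-e^{-\kappa u}\Big].$$

This is $O(\eta/\kappa)$, uniformly in imaginary $a$, as Section 4.2 predicts.

The charge can also be computed directly from (32):

$$Q=-\frac{Vt_0}{4\pi}-\frac1{4\pi}\int_0^\infty\frac{du}{S(u)}\,\frac{\sin(Vu/2)}{\sinh\eta u}\Big[1-e^{-\kappa(1-e^{-2\eta u})/2\eta}\Big].$$

For large $\kappa$, one has $\int du\,(1-e^{-\kappa u})/S(u)=2\ln\xi+\gamma+o(1)$. Adding and subtracting $V/2\eta$ times this integral reproduces (4) at $g=1/2$, including its constant.

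### 5.2 The classical limit

Let $g\to0$ at $T=0$, keeping $\omega=gV$ and $\Lambda=2\pi g\lambda(t)$ finite. The phase obeys $\dot\theta=\omega-\Lambda\sin\theta$, and $I=\dot\theta/2\pi$. So $\zeta=e^{-i\theta}$ satisfies

$$\dot\zeta=-i\omega\zeta+\tfrac12\Lambda(1-\zeta^2).$$

This flow acts by Möbius maps of the disk. The average over the initial phase is therefore the solution starting from $\zeta=0$. Setting $\Lambda\zeta/2=\dot f/f$ gives a Bessel equation, as in Demkov's two level model [16], with

$$f={}_0F_1\Big(;\ \frac12+\frac{i\omega}{2\eta};\ \frac{\Lambda^2}{16\eta^2}\Big),\qquad Q=\frac\omega{2\pi}(t-t_0)+\frac1\pi\,\mathrm{Im}\ln f.$$

The large $\Lambda$ behaviour of $f$ yields

$$Q=\frac\omega{2\pi\eta}\ln\frac{4\eta}{\Lambda(t_0)}+\frac1\pi\,\mathrm{Im}\ln\Gamma\Big(\frac12+\frac{i\omega}{2\eta}\Big),$$

which is (30) at $g\to0$.

# Conclusions: what remains open

For every Laughlin fraction $\nu=1/3,1/5,\dots$, the charge transmitted during an exponential ramp has a closed form, although the static current itself requires the Bethe ansatz or the equation (11). The reason is the symmetry (13), which relates the ramp to itself at a shifted voltage.

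A mathematical proof of (4) needs only the control of $\mathcal E$ at large barrier. I have obtained this at $g=1/2$ and argued it by infrared perturbation theory otherwise.

Formula (4) is analytic in $g$, and I expect it to hold up to $g=1$ in dimensional regularization. The bounds of Section 1.2 do not cover that range.

Finally, only mean values have been computed. A counting field allows negative heights, so the noise of the ramp would require an extension of (13).
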